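# The Splitting Number of a Singular Cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $s(\mu)\le\mu^{++}$ for every singular cardinal $\mu$. In particular, $s(\aleph_\omega)\le\aleph_{\omega+2}$.

## 0. Introduction

At a regular uncountable cardinal $\kappa$, the size of the splitting number $s(\kappa)$ is a matter of large cardinals. Following work of Suzuki [8] and Kamo, Zapletal [10], [11] showed that $s(\kappa)>\kappa^+$ requires a measurable cardinal of high Mitchell order in an inner model. Ben-Neria and Gitik [1] made $s(\kappa)$ arbitrarily large from optimal hypotheses. In ZFC, $s(\kappa)\le\mathfrak b(\kappa)$ by Raghavan and Shelah [5].

The singular case was raised at the end of [10], where it is asked whether $s(\aleph_\omega)=\aleph_{\omega+2}$ is consistent. For singular $\mu$ one has $s(\mu)\le s(\operatorname{cf}\mu)$, and Uribe-Zapata [9] studies when equality holds. Zapletal [11] proved that $s(\aleph_\omega)\le\max\operatorname{pcf}\{\aleph_n:n<\omega\}$. These two bounds on $s(\aleph_\omega)$ can both exceed any prescribed $\aleph_\alpha$, $\alpha<\omega_1$: force Martin's Axiom with a large continuum over a model from [2]. We show that there is a much smaller bound, which depends neither on the continuum nor on the pcf structure.

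**Theorem.** *Let $\mu$ be a singular cardinal. Then*
$$s(\mu)\le\mu^{++}.$$
*If the universe is a $\mu^+$-c.c. generic extension of a model of $2^\mu=\mu^+$, then $s(\mu)\le\mu^+$.*

So the results for regular cardinals have no singular counterpart beyond the double successor, whatever large cardinals are assumed. Also, $s(\mu)<s(\operatorname{cf}\mu)$ as soon as $s(\operatorname{cf}\mu)>\mu^{++}$.

The Theorem does not decide the consistency question of [10]. It shows that the value asked for there is the largest one possible, and that no $\aleph_{\omega+1}$-c.c. forcing over a model of GCH produces it. The second statement allows $\mu$ to be regular in the ground model. Thus it covers the natural attempt of adding many Cohen subsets to a large cardinal, singularizing it by Prikry forcing, and then adding reals by c.c.c. forcing.

The tools collected in Section 1 are known in substance. Lemmas 2 and 3(1) are standard, and the argument for Lemma 3(2) is familiar from Kamburelis and Węglorz [3]. Fact 4 is Kuratowski's [4]. Lemma 6(1) combines Shelah's club guessing argument [7] with his construction of partial squares at successors of regular cardinals [6]. The new part is the splitting family of Section 2.

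## 1. Preliminaries

**Definition 1.** Let $\lambda$ be an infinite cardinal. A set $b$ *splits* $a\in[\lambda]^\lambda$ if $|a\cap b|=|a\setminus b|=\lambda$. As in [10], $a$ *cuts* $\mathcal S\subseteq\mathcal P(\lambda)$ if no member of $\mathcal S$ splits $a$. The *splitting number* $s(\lambda)$ is the least size of a family $\mathcal S\subseteq\mathcal P(\lambda)$ that is cut by no $a\in[\lambda]^\lambda$.

**Lemma 2.** *If $\mu$ is singular, then $s(\mu)\le s(\operatorname{cf}\mu)$.*

*Proof.* Let $\kappa=\operatorname{cf}\mu$. Fix an increasing continuous sequence of cardinals $\langle\mu_i:i<\kappa\rangle$ cofinal in $\mu$ with $\mu_0=0$, and put $J_i=[\mu_i,\mu_{i+1})$.

Let $a\in[\mu]^\mu$. For each $\nu<\mu$ there are unboundedly many $i$ with $|a\cap J_i|\ge\nu$, since otherwise $|a|<\mu$. So there is an increasing sequence $\langle i_\alpha:\alpha<\kappa\rangle$ with $|a\cap J_{i_\alpha}|\ge\mu_\alpha$. If $y\subseteq\kappa$ splits $\{i_\alpha:\alpha<\kappa\}$, then $\bigcup_{i\in y}J_i$ splits $a$. ∎

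Let $\kappa$ be regular, possibly $\omega$. For $f,g\in{}^\kappa\kappa$, we write $g\le f$ if $g(\gamma)\le f(\gamma)$ for all $\gamma$, and $g\le^*f$ if this holds for all large enough $\gamma$. Suprema of functions are taken pointwise. The least size of a $\le^*$-unbounded family is $\mathfrak b(\kappa)$, and $\mathfrak b(\kappa)>\kappa$.

**Lemma 3.** *Suppose $\kappa$ is regular and $s(\kappa)>\kappa^{+4}$.*

1. *If $\mathcal F\subseteq{}^\kappa\kappa$ and $|\mathcal F|<s(\kappa)$, then there is $g\in{}^\kappa\kappa$ with $g\not\le f$ for all $f\in\mathcal F$.*
2. *There is $m\le2$ with the following property. For every $\mathcal G\subseteq{}^\kappa\kappa$ of size at most $\kappa^{+(m+2)}$ there are functions $f_\alpha\in{}^\kappa\kappa$, $\alpha<\kappa^{+m}$, such that each $g\in\mathcal G$ satisfies $g\le f_\alpha$ for some $\alpha$.*

*Proof.* For $w\in[\kappa]^\kappa$ let $N_w(\gamma)$ be the least element of $w$ that is at least $\gamma$.

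(1) Given $f$, define a continuous sequence $\langle\gamma_\alpha:\alpha<\kappa\rangle$ by $\gamma_0=0$ and $\gamma_{\alpha+1}=\max\{\gamma_\alpha,f(\gamma_\alpha)\}+1$. Let $b_f$ be the union of the intervals $[\gamma_\alpha,\gamma_{\alpha+1})$ with $\alpha$ even. If $N_w\le f$, then $w$ meets every interval $[\gamma_\alpha,\gamma_{\alpha+1})$, so $b_f$ splits $w$. Hence $g=N_w$ works for any $w$ cutting $\{b_f:f\in\mathcal F\}$.

(2) It is enough to obtain $\le^*$ in place of $\le$. Indeed, $g\le^*f$ implies $g\le\max\{f,\beta\}$ for some constant $\beta<\kappa$.

If $\mathfrak b(\kappa)>\kappa^{++}$, then $m=0$ works. Otherwise $\mathfrak b(\kappa)=\kappa^{+m}$ with $m\in\{1,2\}$. Fix an unbounded family $\mathcal U$ of nondecreasing functions with $|\mathcal U|=\kappa^{+m}$. We may assume that the members of $\mathcal G$ are nondecreasing too. Choose $w$ cutting the family of all sets
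$$\{\gamma<\kappa:g(\gamma)\le f(\gamma)\},\qquad g\in\mathcal G,\ f\in\mathcal U.$$
Given $g\in\mathcal G$, pick $f\in\mathcal U$ with $f\not\le^*g\circ N_w$. If $f<g$ held on a tail of $w$, we would have $f\le f\circ N_w\le^*g\circ N_w$. So $g\le f$ on a tail of $w$, and therefore $g\le g\circ N_w\le^*f\circ N_w$. The functions $f\circ N_w$, $f\in\mathcal U$, are as required. ∎

For an infinite set $I$ and $k<n<\omega$, a *line of direction $k$* in $I^n$ is obtained by fixing all coordinates except the $k$-th. If $L$ is such a line and $i\in I$, then $L(i)$ is the point of $L$ whose $k$-th coordinate is $i$. We will use both directions of the following theorem.

**Fact 4** (Kuratowski [4]). *Let $\nu$ be an infinite cardinal, $m<\omega$ and $n=m+2$. Then $|I|\le\nu^{+m}$ if and only if $I^n$ can be partitioned into sets $A_0,\dots,A_{n-1}$ such that each $A_k$ meets every line of direction $k$ in fewer than $\nu$ points.*

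The two parts of the Theorem come from two instances of one guessing principle.

**Definition 5.** Let $\mu$ be an infinite cardinal and let $\theta>\mu$ be regular. A function $h:\mu\to\theta$ *obeys* $F:{}^{<\mu}\theta\to\theta$ if
$$h(\xi)\ge F(h\restriction\xi)\quad\text{for all }\xi<\mu.$$
The principle $G(\mu,\theta)$ says that there is $\mathcal H\subseteq{}^\mu\theta$ with $|\mathcal H|\le\theta$ such that every $F:{}^{<\mu}\theta\to\theta$ is obeyed by some $h\in\mathcal H$.

**Lemma 6.** *Let $\mu$ be an infinite cardinal.*

1. *$G(\mu,\mu^{++})$ holds.*
2. *If the universe is a $\mu^+$-c.c. generic extension of a model $W$ of $2^\mu=\mu^+$, then $G(\mu,\mu^+)$ holds.*

*Proof.* (1) Let $\theta=\mu^{++}$. All clubs below are subsets of $\theta\setminus\{0\}$. For $0<\gamma<\theta$ fix a surjection $e_\gamma:\mu^+\to\gamma$. Call $C\subseteq\theta$ *coherent* if there are $0<\delta<\theta$ and $\varepsilon<\mu^+$ such that $C=e_\delta[\varepsilon]$, and $C\cap\gamma=e_\gamma[\varepsilon]$ for every nonzero $\gamma\in C$. There are at most $\theta$ coherent sets, and each has size at most $\mu$.

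Every $Y\in[\theta]^\mu$ is contained in a coherent set. To see this, pick $\delta<\theta$ above $Y$. Take an elementary submodel $M$ of a large $H_\chi$ with $|M|=\mu$ and
$$Y\cup\mu\cup\{\mu,\ \delta,\ \langle e_\gamma:0<\gamma<\theta\rangle\}\subseteq M.$$
Then $\varepsilon=M\cap\mu^+$ is an ordinal, and $M\cap\gamma=e_\gamma[\varepsilon]$ for all nonzero $\gamma\in M\cap\theta$. So $M\cap\delta$ is coherent.

Next, there is a club $E^*$ with the following property:

$(*)$ for every club $E$ there is a coherent $C$ with $|C\cap E^*|=\mu$ and $C\cap E^*\subseteq E$.

Otherwise, build a decreasing sequence of clubs $\langle E_i:i\le\mu^+\rangle$, taking intersections at limits, so that $E_{i+1}$ witnesses the failure of $(*)$ for $E_i$. Let $C$ be a coherent set containing $\mu$ points of $E_{\mu^+}$. Since $|C|=\mu$, there is $i<\mu^+$ with $C\cap E_i=C\cap E_{i+1}$. This contradicts the choice of $E_{i+1}$.

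For a set $D$ of ordinals with increasing enumeration $\langle d_\xi:\xi<\operatorname{otp}D\rangle$, put
$$\operatorname{odd}(D)=\langle d_{2\cdot\xi+1}:2\cdot\xi+1<\operatorname{otp}D\rangle.$$
Let $\mathcal H$ consist of the functions $\operatorname{odd}(C\cap E^*)\restriction\mu$, where $C$ is coherent and $|C\cap E^*|=\mu$.

Given $F$, choose a club $E$ such that every $\delta\in E$ satisfies
$$F\bigl(\operatorname{odd}(e_\gamma[\varepsilon]\cap E^*)\bigr)<\delta$$
for all $0<\gamma<\delta$ and $\varepsilon<\mu^+$ for which the left side is defined. Take $C$ as in $(*)$, with its coherence witnessed by $\varepsilon$. Let $d_\xi$ be the $\xi$-th element of $C\cap E^*$, and let $h\in\mathcal H$ be given by $h(\xi)=d_{2\cdot\xi+1}$. For $\xi<\mu$ and $\gamma=d_{2\cdot\xi}$ we have
$$h\restriction\xi=\operatorname{odd}(C\cap E^*\cap\gamma)=\operatorname{odd}(e_\gamma[\varepsilon]\cap E^*).$$
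As $\gamma<h(\xi)\in E$, it follows that $F(h\restriction\xi)<h(\xi)$.

(2) Let $\mathcal H$ be the set of all $h:\mu\to\mu^+$ that lie in $W$. It has size $\mu^+$. Given $F$, the chain condition provides $F'\in W$ such that $F(t)\le F'(t)<\mu^+$ for all $t\in{}^{<\mu}\mu^+\cap W$. The recursion $h(\xi)=F'(h\restriction\xi)$ takes place in $W$, and it defines a member of $\mathcal H$ obeying $F$. ∎

## 2. Proof of the Theorem

Fix a singular cardinal $\mu$ and a regular $\theta>\mu$ such that $G(\mu,\theta)$ holds, as witnessed by $\mathcal H$. By Lemma 6 it suffices to show that $s(\mu)\le\theta$. Assume for contradiction that $s(\mu)>\theta$.

Let $\kappa=\operatorname{cf}\mu$. By Lemma 2, $s(\kappa)>\theta>\mu>\kappa^{+4}$. Take $m$ from Lemma 3(2) and put
$$n=m+2,\qquad\lambda=\kappa^{+n}<\mu.$$
Every ordinal below $\mu$ is uniquely of the form $\lambda\cdot\xi+i$ with $\xi<\mu$ and $i<\lambda$. For $h\in\mathcal H$ and $\xi<\mu$, the *$\xi$-th block* of $h$ is the function $h^\xi:\lambda\to\theta$ given by
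$$h^\xi(i)=h(\lambda\cdot\xi+i).$$
Let $\mathcal B$ be the set of all blocks of members of $\mathcal H$. Then $|\mathcal B|\le\theta$, and the range of each block is bounded in $\theta$.

The plan is to attach a function $g_x\in{}^\kappa\kappa$ to each $x<\theta$, and a coloring of $\lambda^n$ to each block. These colorings give $\theta$ subsets of $\mu$. If one set cuts them all, then some block of each $h$ is monochromatic on a large set that can be computed from the *earlier* blocks. For a suitable $h$, the functions attached to the entries in that set will have to increase $\kappa^+$ times at a single coordinate.

Given a sequence $\langle g_x:x<\theta\rangle$ in ${}^\kappa\kappa$, call $f\in{}^\kappa\kappa$ *small* if $\{x<\theta:g_x\le f\}$ is bounded in $\theta$. If $f$ is small and $f'\le f$, then $f'$ is small.

**Claim 7.** *There are functions $g_x\in{}^\kappa\kappa$ for $x<\theta$, and colorings $c_B:\lambda^n\to n$ for $B\in\mathcal B$, with the following property. For every $B\in\mathcal B$, every $k<n$ and every line $L$ of direction $k$ in $\lambda^n$, there is a small $f$ such that*
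$$g_{B(i)}\le f\quad\text{for all }i<\lambda\text{ with }c_B(L(i))=k.$$

*Proof.* By Fact 4 with $\nu=\kappa$, fix a partition $A_0,\dots,A_{n-1}$ of $(\kappa^{+m})^n$ such that $A_k$ meets each line of direction $k$ in fewer than $\kappa$ points. List $\mathcal B$ as $\{B_\beta:\beta<\theta\}$, allowing repetitions.

We choose $g_x$ by recursion on $x<\theta$. A block $B$ is *treated* at the first stage $x$ such that $B\in\{B_\beta:\beta<x\}$ and $\operatorname{ran}B\subseteq x$. Every block is treated at some stage, and at that stage all the functions $g_{B(i)}$ are already defined.

To treat $B$, use Lemma 3(2) to choose $f^B_\alpha\in{}^\kappa\kappa$ for $\alpha<\kappa^{+m}$, and $\phi_B:\lambda\to\kappa^{+m}$, so that
$$g_{B(i)}\le f^B_{\phi_B(i)}\quad\text{for all }i<\lambda.$$
Let $c_B(i_0,\dots,i_{n-1})$ be the $k$ for which $(\phi_B(i_0),\dots,\phi_B(i_{n-1}))\in A_k$. For each $k<n$ and each line $K$ of direction $k$ in $(\kappa^{+m})^n$, put
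$$f^B_K=\sup\{f^B_\alpha:K(\alpha)\in A_k\}.$$
This is a supremum of fewer than $\kappa$ functions, so it belongs to ${}^\kappa\kappa$.

Having treated the blocks due at stage $x$, choose $g_x$ so that $g_x\not\le f^B_K$ for all blocks $B$ treated so far and all $K$. There are at most $|x|\cdot\kappa^{+m}<s(\kappa)$ such functions, so Lemma 3(1) applies. This completes the recursion, and it makes every $f^B_K$ small.

Now let $L$ be a line of direction $k$ in $\lambda^n$. Applied to each coordinate, $\phi_B$ maps $L$ into a line $K$ of direction $k$, sending $L(i)$ to $K(\phi_B(i))$. If $c_B(L(i))=k$, then $K(\phi_B(i))\in A_k$, and so $g_{B(i)}\le f^B_K$. ∎

Fix such functions and colorings, and consider the sets
$$b_{h,p,k}=\{\xi<\mu:c_{h^\xi}(p)=k\},\qquad h\in\mathcal H,\ p\in\lambda^n,\ k<n.$$
There are at most $\theta$ of them. By our assumption, some $a\in[\mu]^\mu$ cuts this family. Fix such an $a$.

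For $h\in\mathcal H$, a line $L$ of direction $k$ in $\lambda^n$, and $\zeta\le\xi<\mu$, define
$$X(h,L,\zeta,\xi)=\{i<\lambda:c_{h^\eta}(L(i))=k\text{ for all }\eta\in a\cap[\zeta,\xi)\}.$$
The only blocks of $h$ used in this definition are those before the $\xi$-th.

**Claim 8.** *For every $h\in\mathcal H$ there are $k<n$, a line $L$ of direction $k$, and $\zeta\le\xi<\mu$ such that $X=X(h,L,\zeta,\xi)$ has size at least $\kappa^+$, and $c_{h^\xi}(L(i))=k$ for all $i\in X$.*

*Proof.* For each $p\in\lambda^n$, the sets $b_{h,p,k}$, $k<n$, partition $\mu$, and none of them splits $a$. So there is a unique $k(p)<n$ such that
$$Z_p=\{\xi\in a:c_{h^\xi}(p)\ne k(p)\}$$
has size less than $\mu$.

Since $\lambda>(\kappa^+)^{+m}$, Fact 4 with $\nu=\kappa^+$ applies to the partition of $\lambda^n$ by the value of $k(p)$. It yields $k<n$ and a line $L$ of direction $k$ such that $k(L(i))=k$ for at least $\kappa^+$ many $i$. As $\operatorname{cf}\mu=\kappa$, there is a set $X^*$ of $\kappa^+$ such $i$ on which the cardinals $|Z_{L(i)}|$ are bounded below $\mu$. Thus $Z=\bigcup_{i\in X^*}Z_{L(i)}$ has size less than $\mu$.

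Choose a regular $\tau<\mu$ larger than both $|Z|$ and $\lambda$, and let $a'$ consist of the first $\tau$ elements of $a$. There is $\zeta\in a'$ such that $a''=a'\setminus\zeta$ is disjoint from $Z$. For $\xi\in a''$ we have $a\cap[\zeta,\xi)\subseteq a''$, and hence
$$X^*\subseteq X(h,L,\zeta,\xi).$$

The sets $X(h,L,\zeta,\xi)$ decrease as $\xi$ grows. So the differences
$$X(h,L,\zeta,\xi)\setminus X(h,L,\zeta,\xi+1),\qquad\xi\in a'',$$
are pairwise disjoint subsets of $\lambda$. Since $|a''|=\tau>\lambda$, one of them is empty. The corresponding $\xi$ belongs to $a$, so $c_{h^\xi}(L(i))=k$ for all $i\in X(h,L,\zeta,\xi)$. ∎

It remains to choose $h$. For every small $f$, fix $\rho(f)<\theta$ such that $g_x\not\le f$ whenever $x\ge\rho(f)$. We define $F:{}^{<\mu}\theta\to\theta$.

Suppose that $t=h\restriction(\lambda\cdot\xi+i)$ for some $h\in\mathcal H$, where $\xi<\mu$ and $i<\lambda$. For each line $L$ in $\lambda^n$ and each $\zeta\le\xi$, put
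$$f_{t,L,\zeta}=\sup\{g_{h^\xi(j)}:j<i,\ j\in X(h,L,\zeta,\xi)\}.$$
This is a function from $\kappa$ to $\kappa+1$. It depends only on $t$, $L$ and $\zeta$, because $t$ contains all the blocks before the $\xi$-th as well as the values $h^\xi(j)$ for $j<i$. Let
$$F(t)=\sup\{\rho(f_{t,L,\zeta}):L\text{ is a line},\ \zeta\le\xi,\ f_{t,L,\zeta}\text{ is a small element of }{}^\kappa\kappa\}.$$
There are fewer than $\theta$ pairs $(L,\zeta)$, so $F(t)<\theta$. For all other $t$, let $F(t)=0$.

By $G(\mu,\theta)$, some $h\in\mathcal H$ obeys $F$. Take $k$, $L$, $\zeta$, $\xi$ and $X$ as in Claim 8 for this $h$, and write $B=h^\xi$. By Claim 7 there is a small $f$ with $g_{B(i)}\le f$ for all $i\in X$. For $i\in X$ let
$$f_i=\sup\{g_{B(j)}:j\in X\cap i\}.$$
Then $f_i\le f$, so $f_i$ is small. Also $f_i=f_{t,L,\zeta}$ for $t=h\restriction(\lambda\cdot\xi+i)$. Since $h$ obeys $F$,
$$B(i)=h(\lambda\cdot\xi+i)\ge F(t)\ge\rho(f_i),$$
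and therefore $g_{B(i)}\not\le f_i$. Pick $\gamma_i<\kappa$ with $g_{B(i)}(\gamma_i)>f_i(\gamma_i)$.

As $|X|\ge\kappa^+$, there are $\gamma<\kappa$ and $Y\subseteq X$ of size $\kappa^+$ such that $\gamma_i=\gamma$ for all $i\in Y$. For $j<i$ in $Y$ we get
$$g_{B(j)}(\gamma)\le f_i(\gamma)<g_{B(i)}(\gamma).$$
This gives $\kappa^+$ distinct ordinals below $\kappa$, a contradiction. Hence $s(\mu)\le\theta$, and the Theorem follows. ∎

## 3. Open problems

1. Can $\mu^{++}$ be replaced by $\mu^+$ in ZFC? For $\mu=\aleph_\omega$, the Theorem shows that this is equivalent to a negative answer to the question in [10]. By Section 2, $G(\aleph_\omega,\aleph_{\omega+1})$ fails in any model of $s(\aleph_\omega)=\aleph_{\omega+2}$.

2. Does ZFC prove $s(\mu)\le\mu^+$ at least when $\operatorname{cf}\mu>\omega$? By Lemma 2 and [5], a counterexample would satisfy $\mathfrak b(\operatorname{cf}\mu)\ge s(\operatorname{cf}\mu)\ge\mu^{++}$.
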